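\documentclass[aps,pra,reprint,amssymb,floatfix]{revtex4-2}
\usepackage{amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\texttt{cost}}

\begin{document}

\title{Solving garden optimization problems with optimal error guarantees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garden optimization problems ask for the best placement of $n$ plants of $t$ species in a rectangular garden. As benchmarks for quantum annealers, they have been solved heuristically for up to $12312$ variables. We give a classical solver for gardens of any size whose running time is polynomial in $t$ and $\log n$. It returns a valid placement and a lower bound that differ by $O(\sqrt{tn})$, and by $O(t)$ if the garden has a fixed number of rows. We prove that both guarantees are optimal up to a constant factor unless $\mathsf{P}=\mathsf{NP}$. We also construct a single companions matrix for which no algorithm polynomial in $n$ achieves error $n^{1/2-\delta}$, for any $\delta>0$, unless $\mathsf{EXP}=\mathsf{NEXP}$.
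\end{abstract}

\maketitle

\section{Introduction}

As quantum annealers and hybrid solvers grow, their benchmark problems outgrow exhaustive search, and it becomes difficult to tell how good a returned solution is. One remedy is to generate instances around a known solution \cite{Hahn}. For problems taken from applications, one needs bounds on the optimum that can be computed at every size.

Gonzalez Calaza, Willsch, and Michielsen \cite{Garden} introduced \emph{garden optimization problems} as a scalable benchmark. They wrote the placement of $n$ plants of $t$ species as a quadratic unconstrained binary optimization (QUBO) problem with $nt$ variables. They treated up to $100$ variables on annealing hardware and up to $12312$ variables ($n=684$, $t=18$) with hybrid and classical solvers. These solvers guarantee neither validity nor quality, and a returned energy certifies optimality only when it is zero. The problems have since been used for guided quantum walks \cite{Schulz} and in teaching \cite{Notes}. We are not aware of an earlier analysis of how accurately they can be solved.

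In this paper, we determine this accuracy up to a constant factor. If $a$ is the shorter side of the garden, the answer is
\begin{align}
 \label{eq:delta}
 \Delta=\min\{ta,\sqrt{tn}\}.
\end{align}
A valid placement that is certified to be within $36\Delta$ of the optimum can be found in time polynomial in $t$ and $\log n$ (Theorem~\ref{thm:alg}). Reaching $\varepsilon\Delta$ is NP-hard for some constant $\varepsilon>0$, both for thin and for square gardens (Theorem~\ref{thm:np}).

We also treat the scaling used in Ref.~\onlinecite{Garden}, in which the species are fixed and only the garden grows. If $a$ stays bounded, the exact optimum can be computed in time polynomial in $\log n$ (Proposition~\ref{prop:exact}). For square gardens, the error $O(\sqrt n)$ has the best possible exponent unless $\mathsf{EXP}=\mathsf{NEXP}$ (Theorem~\ref{thm:fixed}). All results are analytical, and no experiments are reported.

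Section~\ref{sec:problem} defines the problem and its relaxation to a linear program (LP). Section~\ref{sec:solvers} describes the solvers. In Sec.~\ref{sec:results}, we prove the guarantee and the matching hardness results. Section~\ref{sec:conclusion} discusses the consequences for benchmarking.

\section{The garden optimization problem}
\label{sec:problem}

\subsection{Formulation of the cost function and the constraints}

The garden is a grid of $n=hw$ pots with $h$ rows and $w$ columns, where $h$ is even. We write $a=\min\{h,w\}$ and $b=\max\{h,w\}$. Each species $j$ is either large or small and has a count $c_j$. The counts of each size sum to $n/2$. All numbers are given in binary. Species with $c_j=0$ can be discarded, so we may assume $t\le n$.

The symmetric companions matrix has entries $C_{jj'}=-1$, $0$, or $1$ for friendly, neutral, or antagonistic pairs. We put $d_{jj'}=1+C_{jj'}\in\{0,1,2\}$. If pot $i$ holds species $j(i)$, then
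\begin{align}
 \cost=\sum_{\{i,i'\}}d_{j(i)j(i')},
\end{align}
where the sum runs over the edges of the grid. A placement is \emph{valid} if it obeys the three constraints of Ref.~\onlinecite{Garden}:
\begin{enumerate}
 \item[(1)] Every pot holds one plant.
 \item[(2)] Species $j$ occurs $c_j$ times.
 \item[(3)] Even rows hold large plants and odd rows hold small plants.
\end{enumerate}
Rows and columns are numbered from zero. The least cost of a valid placement is denoted by $\OPT$. All QUBO penalties vanish on a valid placement, so its QUBO energy equals its cost.

We say that an algorithm \emph{achieves error} $\eta$ if it outputs a number $U$ with $\OPT\le U\le\OPT+\eta$. The cost of a valid placement within $\eta$ of the optimum is such a number.

\subsection{Relation to assignment and tiling problems}
\label{sec:relation}

The garden problem is a quadratic assignment problem \cite{KB} with many identical items. It is also a form of welfare-maximizing seat arrangement, which is NP-hard already on paths \cite{Bodlaender,Ceylan}. Reductions from Hamiltonian paths have been used for stable seatings on grids \cite{Kawase} and for the inapproximability of one-row puzzles \cite{Bosboom}. Theorem~\ref{thm:np} also starts from Hamiltonian paths. It has to deal with the additional freedom of splitting a species into many patches of arbitrary shape.

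For fixed species, the problem resembles tiling with fixed rules. Gottesman and Irani \cite{GI} proved that tiling an $N\times N$ grid is NEXP-complete, and also studied rules with reflection and rotation symmetry. Aharonov and Irani \cite{AI} proved that weighted tiling remains hard with additive error $\Omega(N^{1/4})$. Theorem~\ref{thm:fixed} reaches $N^{1-2\delta}$ with symmetric rules. Our counts are part of the input, however, so it is not a statement about their model. Two-color tilings with prescribed multiplicities are studied in Ref.~\onlinecite{Aichholzer}.

\subsection{LP formulation of the problem}
\label{sec:lp}

Since $d$ is symmetric, a small piece of a placement can be repeated by reflection without creating new pairs of neighbors. We therefore describe a garden as a mixture of periodic \emph{patterns}. Linear programs over local clusters are a standard source of ground-state bounds in alloy theory (see, e.g., Ref.~\onlinecite{Huang}), and repetition by reflection underlies chessboard estimates \cite{FILS}. We use two families of patterns.

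A \emph{square} $\pi$ consists of large species $j,j'$ placed above small species $l,l'$, with repetitions allowed. Its energy per pot is
\begin{align}
 e(\pi)=\tfrac12\left(d_{jj'}+d_{ll'}+d_{jl}+d_{j'l'}\right).
\end{align}

For the second family, view the garden as a sequence of $b$ \emph{lines} of length $a$. These are the columns if $h\le w$ and the rows otherwise. Let $I(X)$ be the cost inside a filled line $X$, and let $D(X,Y)=D(Y,X)\le2a$ be the cost between two adjacent lines. A \emph{strip} $\pi=(X,Y)$ is a filling of the first two lines that obeys constraints (1) and (3). Its energy per pot is
\begin{align}
 e(\pi)=\frac{I(X)+I(Y)+2D(X,Y)}{2a}.
\end{align}

Let $\nu_j(\pi)$ be the fraction of the pots of $\pi$ that hold species $j$. For either family, define
\begin{align}
 \label{eq:lp}
 \Lambda=\min_{\mu\ge0}\Big\{\sum_\pi \mu_\pi e(\pi):
 \sum_\pi \mu_\pi\nu_j(\pi)=c_j\ \ \forall j\Big\}.
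\end{align}
The mass $\mu_\pi$ represents the number of pots covered by $\pi$. The constraints imply $\sum_\pi\mu_\pi=n$. We claim that
\begin{align}
 \label{eq:L}
 L=\begin{cases}
 \Lambda-2(h+w)&\text{for squares, if $w\ge2$},\\
 \Lambda-2a&\text{for strips}
 \end{cases}
\end{align}
satisfies $L\le\OPT$.

For squares, close an optimal placement into a torus. This adds $h+w$ edges of total cost at most $2(h+w)$. As $h$ is even, each of the $n$ faces of the torus has one large and one small row, and so defines a square. Give each face mass one. Every pot lies in four faces and every edge lies in two. The masses are therefore feasible in Eq.~(\ref{eq:lp}), and their objective value is the cost of the torus.

For strips, join the last line to the first, at a cost of at most $2a$. Give mass $a$ to each of the $b$ cyclically consecutive pairs of lines, listing the large line first if the lines are rows. Every line lies in two pairs. The masses are again feasible, and their objective value is the cost of the closed garden. This proves the claim.

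\section{Solvers}
\label{sec:solvers}

\subsection{Rounding solver}
\label{sec:rounding}

The solver uses strips if $b\ge ta$ and squares otherwise. It first computes a basic optimal solution of Eq.~(\ref{eq:lp}), which has at most $t$ positive masses. It then rounds the masses down, as is customary for configuration LPs in bin packing \cite{KK}, and lays out the patterns with short interfaces.

For strips, it places $\lfloor\mu_\pi/(2a)\rfloor$ consecutive copies of each pattern $\pi$, starting at the first line.

For squares, it divides the garden into $2\times2$ \emph{cells}, leaving out the last column if $w$ is odd. The rows of cells are grouped into bands of
\begin{align}
 \sigma=\left\lceil\tfrac12\sqrt{n/t}\,\right\rceil
\end{align}
rows each, where the last band may have fewer. The cells are ordered band by band, within a band from left to right, and within a column from top to bottom. In this order, each pattern receives $\lfloor\mu_\pi/4\rfloor$ consecutive cells, until the patterns or the cells run out.

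In both cases, at most $c_j$ plants of species $j$ have been used. The remaining plants and the remaining pots agree in number for each size. The solver fills these pots in any way that obeys constraint (3), and the result is valid.

\subsection{Exact solver for thin gardens}

A placement is a walk through the set of filled lines, and its cost depends only on how often each line and each step occurs. This is the idea behind algorithms for the many-visits traveling salesman problem \cite{CP}. Appendix~\ref{app:ilp} adapts it to prove the following.

\begin{proposition}
\label{prop:exact}
$\OPT$ is the value of an integer linear program whose numbers of variables and constraints depend only on $t$ and $a$. For fixed $t$ and $a$, it can be computed in time polynomial in $\log n$.
\end{proposition}

For two rows and $18$ species, this program has at most $13284$ variables, however many pots there are.

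\section{Results}
\label{sec:results}

We first analyze the rounding solver. We then show that its error cannot be improved, first for a growing number of species and then for a fixed companions matrix.

\subsection{Performance of the rounding solver}

\begin{theorem}
\label{thm:alg}
In time polynomial in $t$ and $\log n$, the rounding solver computes a number $L$ and a description of a valid placement with
\begin{align}
 L\le\OPT\le\cost\le L+36\Delta.
\end{align}
With strips, $\cost-L\le10ta$ holds for every garden.
\end{theorem}

\subsubsection{Energies}

For strips, charge to each line its internal edges and its edges to the next line. A copy of $\pi$ that is followed by another copy of $\pi$ is charged exactly $2a\,e(\pi)$. The last copy of each pattern is charged at most $2a$ more. At most $2t-1$ lines are left over by the rounding, and each is charged at most $4a$. With Eq.~(\ref{eq:L}),
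\begin{align}
 \cost-L\le2at+4a(2t-1)+2a\le10ta.
\end{align}
If $b\ge ta$, then $\Delta=ta$, which settles this case.

Now let $b<ta$, so that $\Delta=\sqrt{tn}$ and $h,w\le\sqrt{tn}$. We have $w\ge2$, since $w=1$ would give $n<t$. Charge to each cell its four internal edges and its edges to the cells on its right and below. If the cell holds $\pi$, then the internal edges and those leading to cells that also hold $\pi$ cost at most $4e(\pi)$ together. These contributions sum to at most $\Lambda$. Every other edge belongs to one of four classes.
\begin{enumerate}
 \item[(i)] At most $wh/(2\sigma)$ edges join different bands. They cost at most $n/\sigma\le2\sqrt{tn}$.
 \item[(ii)] Regard the leftover cells as one further group. The order of the cells then has at most $t$ changes of group. Within a band, each change separates at most $\sigma$ horizontal pairs of cells and one vertical pair. The edges between these pairs cost at most $4t(\sigma+1)\le2\sqrt{tn}+8t$.
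 \item[(iii)] Fewer than $t$ cells are left over, because $\sum_\pi\lfloor\mu_\pi/4\rfloor>n/4-t$. They are charged at most $16t$.
 \item[(iv)] If $w$ is odd, the edges that touch the last column cost at most $4h$.
\end{enumerate}
Together with Eq.~(\ref{eq:L}) and $t\le\sqrt{tn}$, this gives
\begin{align}
 \cost-L\le4\sqrt{tn}+24t+6h+2w\le36\Delta.
\end{align}

\subsubsection{Execution times}

For squares, Eq.~(\ref{eq:lp}) has $t$ equations and at most $t^4/16$ variables, and $n$ enters only through the right-hand side. It is therefore solvable in the stated time.

For strips, we use the dual LP, which has $t$ variables $y_j$ and the constraints $\sum_jy_j\nu_j(\pi)\le e(\pi)$. Its coefficients are rationals with $O(\log n)$ bits. If a violated constraint can be found in polynomial time, the ellipsoid method yields a basic optimal primal solution in polynomial time \cite[Sec.~6.5]{GLS}.

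To find such a constraint, we minimize $e(\pi)-\sum_jy_j\nu_j(\pi)$. A strip is a sequence of $a$ pairs of species, and this expression is a sum of terms that depend on one pair or on two consecutive pairs. The minimum is thus a cheapest walk with $a-1$ steps on at most $t^2$ states, where constraint (3) restricts the states, the steps, and the start. Repeated squaring of the transfer matrix in the $(\min,+)$ algebra finds it with $O(t^6\log 2a)$ arithmetic operations. Storing the minimizers gives a short recursive description of the strip, along with $e(\pi)$ and $\nu_j(\pi)$.

The placement is specified by at most $t$ patterns, their multiplicities, and the leftover counts. This completes the proof of Theorem~\ref{thm:alg}. \qed

\subsection{Hardness for a growing number of species}

\begin{theorem}
\label{thm:np}
There is a constant $\varepsilon>0$ such that achieving error $\varepsilon\Delta$ is NP-hard on each of the following families with $t=2k$ species:
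\begin{enumerate}
 \item[(a)] thin gardens with $h=\ell$ and $w=kq$;
 \item[(b)] square gardens with $h=w=\ell\sqrt k$.
\end{enumerate}
Here $\ell\ge2$ is even, $q\ge2\ell$, and both are arbitrary prescribed integer functions of $k$ that are computable in time polynomial in $k$.
\end{theorem}

If $\ell$ and $q$ grow polynomially, the hardness also applies to running times polynomial in $n$. This covers $t=\Theta(n^\beta)$ for every rational $\beta\in(0,1]$.

Let $G$ be a graph with $k$ vertices. Define a metric $d_G$ that is $0$ on equal vertices, $1$ on adjacent vertices, and $2$ otherwise. Let $T$ be the length of a shortest path through all vertices in this metric. Then $T=k+p-2$, where $p$ is the least number of disjoint paths that cover $G$.

For some constant $\gamma_0>0$, it is NP-hard to distinguish $p=1$ from $p\ge\gamma_0k$ \cite[Lemma~4.3]{Li}, a consequence of the hardness of the traveling salesman problem with distances one and two \cite{PY}. We can make $k$ a perfect square by adding $O(\sqrt k)$ vertices that are adjacent to all others. This preserves $p=1$ and does not decrease $T$. Hence, for some $\gamma\in(0,1]$, it is NP-hard to distinguish
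\begin{align}
 \label{eq:gap}
 T=k-1\quad\text{from}\quad T\ge(1+\gamma)k,
\end{align}
even if $k$ is a perfect square and $k\ge4/\gamma^2$.

Any sequence of vertices that misses $x$ vertices satisfies
\begin{align}
 \label{eq:shortcut}
 \text{length}\ge T-2x,
\end{align}
because we can delete repetitions and append the missing vertices.

For each vertex $j$, introduce one large and one small species with \emph{label} $j$. All species have the same count. For two species of equal size, let $d$ be the distance $d_G$ between their labels. For two species of different size, let $d=0$ if the labels agree and $d=1$ otherwise. The cost inside a row is then the length of its label sequence. The cost inside a column is its number of label changes.

\subsubsection{Thin gardens}

We show that $\OPT=\ell T$. Giving each label $q$ consecutive columns, in the order of a shortest path, costs $\ell T$.

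Conversely, suppose that $V$ columns of a valid placement contain more than one label. Suppose also that $x$ labels fill no column completely. These labels occupy $x\ell q$ pots, all within the $V$ mixed columns, so $x\le V/q$. Every row meets all other labels. By Eq.~(\ref{eq:shortcut}),
\begin{align}
 \cost\ge V+\ell\,(T-2V/q)\ge\ell T.
\end{align}
Here $\Delta=2k\ell$, so the optima in the two cases of Eq.~(\ref{eq:gap}) differ by more than $\gamma\Delta/2$.

\subsubsection{Square gardens}

Each label now occupies $\ell^2$ pots. Given a valid placement, let $u_j$ and $v_j$ be the numbers of maximal horizontal and vertical runs of label $j$. The label meets at most $u_j$ rows and $v_j$ columns, so $u_jv_j\ge\ell^2$. It follows that
\begin{align}
 \label{eq:eta}
 \eta_j:=u_j+v_j-2\ell\ge\frac{(v_j-\ell)^2}{v_j}\ge0.
\end{align}
Let $A$ be the number of antagonistic edges, all of which are horizontal. The horizontal edges cost $\sum_ju_j-h+A$, and the vertical edges cost $\sum_jv_j-h$. Thus
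\begin{align}
 \cost=2k\ell-2h+F,\qquad F=A+\sum_j\eta_j.
\end{align}

If $T=k-1$, cut a Hamiltonian path into $\sqrt k$ equal pieces and lay out each piece as a row of $\ell\times\ell$ patches. This gives $F=0$. We now show that $F$ is always large in the other case of Eq.~(\ref{eq:gap}).

First, Eq.~(\ref{eq:eta}) implies $\ell-v_j\le\sqrt{\ell\eta_j}$, and therefore
\begin{align}
 \label{eq:u}
 u_j\le\ell+\eta_j+\sqrt{\ell\eta_j}.
\end{align}

Second, divide the rows into $\ell$ classes according to their index modulo $\ell$. Let $x_j<\ell$ be the number of classes that miss label $j$. If $x_j>0$, every vertical run of this label has length at most $\ell-x_j$, so $v_j\ge\ell^2/(\ell-x_j)$. The function $(v-\ell)^2/v$ increases for $v\ge\ell$. Equation~(\ref{eq:eta}) then gives $\eta_j\ge x_j^2/(\ell-x_j)$. In all cases,
\begin{align}
 \label{eq:x}
 x_j\le\sqrt{\ell\eta_j}.
\end{align}

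Third, concatenate the rows of each class into one sequence. This adds length at most two per row. Summing Eq.~(\ref{eq:shortcut}) over the classes yields
\begin{align}
 \ell T&\le\Big(\sum_ju_j-h+A\Big)+2h+2\sum_jx_j\nonumber\\
 &\le k\ell+F+3\sqrt{k\ell F}+h,
\end{align}
where we used Eqs.~(\ref{eq:u}) and (\ref{eq:x}) and the Cauchy--Schwarz inequality.

Put $\phi=F/(k\ell)$ and note that $h/(k\ell)=1/\sqrt k\le\gamma/2$. If $T\ge(1+\gamma)k$, we obtain $\phi+3\sqrt\phi\ge\gamma/2$, and hence $\phi\ge\gamma^2/64$. Since $\Delta=\sqrt2\,k\ell$, the optima in the two cases differ by more than $\gamma^2\Delta/100$. Theorem~\ref{thm:np} follows with $\varepsilon=\gamma^2/100$. \qed

\subsection{Hardness for a fixed companions matrix}

For fixed $t$, Theorem~\ref{thm:alg} gives error $O(\sqrt n)$ in time polynomial in $\log n$. We now show that even time polynomial in $n$ does not improve the exponent.

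\begin{theorem}
\label{thm:fixed}
There is a fixed set of species with a fixed companions matrix that has the following property. If, for some $\delta>0$, an algorithm achieves error $n^{1/2-\delta}$ on square gardens in time polynomial in $n$, then $\mathsf{EXP}=\mathsf{NEXP}$.
\end{theorem}

We use the following result of Gottesman and Irani \cite{GI}. There are a finite tile set $\mathcal T$, relations $\mathcal H,\mathcal V\subseteq\mathcal T^2$, and a tile $\tau_0$ for which this question is NEXP-complete: given $m$ in binary, can an $m\times m$ grid be tiled with all horizontally adjacent pairs in $\mathcal H$, all vertically adjacent pairs in $\mathcal V$, and $\tau_0$ in the four corners? We may assume $m\ge3$.

As in Ref.~\onlinecite{AI}, we create a gap by repeating the computation many times. This meets two obstacles. Symmetric rules allow a placement to reverse its direction at any row or column at no cost, and a few faults can change the size of the repeated tilings. We control the direction with a marked diagonal, in the spirit of the reflection-symmetric construction of Ref.~\onlinecite{GI}. We control the size by using the counts to bound its first two moments.

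\subsubsection{Species and counts}

A species consists of a size, a tile $\tau\in\mathcal T$, \emph{column data} $(\xi,\kappa,f)$, \emph{row data} $(\xi',\kappa',f')$, signs $z,z'\in\{-,0,+\}$, and bits $\alpha,\alpha'$. Here $\xi,\xi'\in\mathbb Z_3$ are coordinates, $\kappa,\kappa'\in\{1,2,3\}$ are \emph{zones}, and $f,f'\in\{\mathrm{first},\mathrm{inner},\mathrm{last}\}$ are flags. To \emph{transpose} a rule means to exchange primed with unprimed entries and $\mathcal H$ with $\mathcal V$. We keep the tuples that satisfy three conditions:
\begin{enumerate}
 \item[(S1)] $z=0$ if and only if $z'=0$. Such species are called \emph{markers}, and they have $\alpha=\alpha'=1$.
 \item[(S2)] If $\kappa'=2$, then $\kappa=1$ implies $z=-$, and $\kappa=3$ implies $z=+$. The transposed rule also holds.
 \item[(S3)] If neither flag is inner, then $\tau=\tau_0$.
\end{enumerate}
Two species of equal size are friendly if they have the same row data and can be named $P$ (predecessor) and $S$ (successor) so that $\xi_S=\xi_P+1$ and the following rules hold:
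\begin{enumerate}
 \item[(F1)] $(f_P,f_S)$ is (first, inner), (inner, inner), (inner, last), or (last, first).
 \item[(F2)] If $f_P\ne\mathrm{last}$, then $\kappa_P=\kappa_S$, $\alpha_P=\alpha_S$, and $(\tau_P,\tau_S)\in\mathcal H$.
 \item[(F3)] If $\kappa'=2$, then $(z_P,z_S)$ is $(-,-)$, $(-,0)$, $(0,+)$, or $(+,+)$.
\end{enumerate}
Two species of different size are friendly if they satisfy the transposed definition. All other pairs are neutral. This matrix is symmetric. By constraint (3), the first definition governs horizontal edges and the second governs vertical edges.

Let $K$ be even, $N=Km$, and $h=w=3N$. We call a vector of counts \emph{admissible} if half of the plants are large and the following conditions and their transposes hold:
\begin{enumerate}
 \item[(C1)] Each value of $\kappa$ is carried by $3N^2$ plants.
 \item[(C2)] There are $N$ markers, and $K$ of them have $f=\mathrm{first}$.
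 \item[(C3)] Exactly $Km^2$ plants have $\alpha=1$.
\end{enumerate}

\subsubsection{From a tiling to a placement}

Suppose that an $m\times m$ tiling exists, and repeat it over the garden. In row $r$ and column $s$, put $\xi=s\bmod3$ and $\kappa=1+\lfloor s/N\rfloor$. Let $f$ be first if $s\equiv0$, last if $s\equiv-1\pmod m$, and inner otherwise. Define the row data from $r$ in the same way.

Put $(z,z')=(-,+)$ for $s<r$ and $(z,z')=(+,-)$ for $s>r$. On the diagonal, put $(0,0)$ for $N\le r<2N$ and $(+,+)$ elsewhere. Set $\alpha=\alpha'=1$ on the $K$ copies of the tiling that contain markers, and $\alpha=\alpha'=0$ elsewhere. All rules hold, so $\OPT=0$ for some admissible counts.

\subsubsection{From a placement to a tiling}

Suppose that a valid placement has admissible counts and cost $E$ with
\begin{align}
 \label{eq:small}
 36Em^2<K.
\end{align}
We show in four steps that an $m\times m$ tiling exists.

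\emph{Step 1: Most markers are alone in their row and column.} Call a row or column \emph{clean} if all edges inside it are friendly. At most $E$ rows and at most $E$ columns are not clean. The column data are constant along a clean column. By (C1), each zone therefore has between $N-E>0$ and $N$ clean columns. The same holds for rows.

A clean row of zone 2 crosses clean columns of zones 1 and 3. By (S2) it contains both $z=-$ and $z=+$, so by (F3) it contains a marker. There are only $N$ markers, so at least $N-2E$ of these rows contain exactly one. The same holds for columns.

Call a marker \emph{good} if its row and its column are both clean, are of zone 2, and contain no other marker. There are at least $N-4E$ good markers. Their columns are called good.

\emph{Step 2: Good columns have a direction.} In the row of a good marker, all signs $z$ on one side are $-$, all on the other side are $+$, and both sides are nonempty. By (F3), the neighbor with sign $-$ is a predecessor of the marker and the neighbor with sign $+$ is a successor. Each good column thus has a predecessor column and a successor column, on opposite sides. If two good columns are adjacent, their values of $\xi$ show that one is the successor of the other exactly when the latter is its predecessor.

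Link each good column with $f\ne\mathrm{last}$ to its successor, provided that the successor is good. The links divide the good columns into \emph{blocks}. Each block is an interval of columns with a common direction. Call a block \emph{complete} if it begins with $f=\mathrm{first}$ and ends with $f=\mathrm{last}$.

Consider an end of a block that lacks the required flag. Apply (F1) and (F2) in the row of the marker of this end column. They show that the adjacent column beyond this end is either not clean, or is clean, of zone 2, and not good. Indeed, if it were good, the two columns would be linked. There are at most $E+4E$ such columns, and each has two sides. Hence at most $10E$ blocks are incomplete. By (C2), at most $K$ blocks are complete. The number of blocks is thus $B\le K+10E$.

\emph{Step 3: Some complete block has length $m$.} Let $\lambda_1,\dots,\lambda_B$ be the lengths of the blocks. Step 1 gives $\sum_i\lambda_i\ge Km-4E$.

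In the row of a good marker, (S1) and (F2) force $\alpha=1$ across the whole block that contains the marker. Good markers lie in different rows, so (C3) gives $\sum_i\lambda_i^2\le Km^2$. Therefore
\begin{align}
 \sum_i(\lambda_i-m)^2&\le Km^2-2m(Km-4E)\nonumber\\
 &\qquad+m^2(K+10E)\le18Em^2.
\end{align}
So at most $18Em^2$ blocks have a length other than $m$. The Cauchy--Schwarz inequality also gives
\begin{align}
 B\ge\frac{(Km-4E)^2}{Km^2}\ge K-8E.
\end{align}
The number of complete blocks of length $m$ is thus at least $K-18E-18Em^2$, which is positive by Eq.~(\ref{eq:small}).

\emph{Step 4: Reading off the tiling.} By transposition, there is also a complete block of $m$ rows. The two blocks intersect in an $m\times m$ square whose edges all lie in clean rows or columns. Order its rows and columns along the links. By (F2) and its transpose, adjacent tiles obey $\mathcal H$ and $\mathcal V$. By (S3), the corners carry $\tau_0$. This is the required tiling.

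\subsubsection{Size of the gap}

Choose an integer $g$ with $\delta(2g+2)>3$ and put $K=2m^g$, so that $n=36m^{2g+2}$. If a tiling exists, some admissible counts have $\OPT=0$. Otherwise, all admissible counts have
\begin{align}
 \OPT\ge\frac{m^{g-2}}{18}>n^{1/2-\delta}
\end{align}
for sufficiently large $m$.

Since $t$ is fixed, there are at most $(n+1)^t=m^{O(1)}$ vectors of counts. We run the assumed algorithm on every admissible vector and accept if some output is at most $n^{1/2-\delta}$. This decides the tiling problem in time $m^{O(1)}$, which is exponential in its input length. Hence $\mathsf{EXP}=\mathsf{NEXP}$, and Theorem~\ref{thm:fixed} is proved. \qed

\section{Conclusion}
\label{sec:conclusion}

We have shown that the accuracy with which rectangular garden problems can be solved efficiently is $\Theta(\min\{ta,\sqrt{tn}\})$, unless $\mathsf P=\mathsf{NP}$. The solver that attains it always satisfies the constraints and certifies its own error. Its running time depends on $n$ only through $\log n$, whereas the QUBO formulation needs $nt$ variables.

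For benchmarking, $L$ provides an absolute reference against which valid samples can be measured. With fixed species, the excess cost per pot of the rounding solver is at most $36\sqrt{t/n}$ and vanishes for large gardens. No solver can improve on its placement by more than $36\Delta$. Within this window the problem is hard, also for quantum algorithms with bounded error probability. For them, our two reductions would give $\mathsf{NP}\subseteq\mathsf{BQP}$ and $\mathsf{NEXP}\subseteq\mathsf{BQEXP}$, respectively.

The constants have not been optimized, and at $n\le684$ the worst-case bounds are too loose to rank the solvers of Ref.~\onlinecite{Garden}. That would require evaluating $L$, or the exact program, on their instances. In addition, the matrix in Theorem~\ref{thm:fixed} has far more than $18$ species. The complexity of exact optimization on square gardens for the particular matrix of Ref.~\onlinecite{Garden} remains open.

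\appendix

\section{Explicit integer program}
\label{app:ilp}

Let $Q$ be the set of fillings of one line that obey constraints (1) and (3), and let $N_j(X)$ be the number of plants of species $j$ in $X\in Q$. The integer $z_{XY}\ge0$ counts how often $Y$ follows $X$. The bits $p_X$ and $q_X$ mark the first and the last line, with $\sum_Xp_X=\sum_Xq_X=1$. If the lines are rows, we require a large first line and allow only steps between different sizes. We abbreviate the number of occurrences of $X$ as $v_X=p_X+\sum_Yz_{YX}$.

With integer flow variables $f_{XY}$, the program minimizes
\begin{align}
 \sum_Xv_XI(X)+\sum_{X,Y}z_{XY}D(X,Y)
\end{align}
subject to
\begin{align}
 &v_X=q_X+\sum_Yz_{XY},\label{eq:degree}\\
 &\sum_Xv_XN_j(X)=c_j,\label{eq:counts}\\
 &b\,p_X+\sum_Y(f_{YX}-f_{XY})=v_X,\label{eq:flow}\\
 &0\le f_{XY}\le b\,z_{XY}
\end{align}
for all $X$, $Y$, and $j$.

A valid placement gives a feasible solution of equal cost. For the flow, send one unit along the walk from the first line to each of the $b$ lines.

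Conversely, take a feasible solution and form the directed multigraph with $z_{XY}$ arcs from $X$ to $Y$. No flow enters the set of states that are unreachable from the first line. Summing Eq.~(\ref{eq:flow}) over this set shows that all its states have $v_X=0$. By Eq.~(\ref{eq:degree}) and Euler's theorem, there is then a walk from the first to the last line that uses every arc once. By Eq.~(\ref{eq:counts}), it has $b$ lines and forms a valid placement, whose cost is the objective value.

The program has $2|Q|^2+2|Q|$ variables, where $|Q|\le t^a$. Integer programs with a fixed number of variables are solvable in time polynomial in their encoding length \cite{Lenstra}, which proves Proposition~\ref{prop:exact}. For two rows and $t=18$, we have $|Q|\le81$, which gives at most $13284$ variables.

\end{document}
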